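\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Sph{\mathbb{S}}
\def\eps{\epsilon}
\def\Hess{\operatorname{Hess}}

\begin{document}

\title{On the agreement of symplectic capacities without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cristofaro-Gardiner and Hind proved that the normalized symplectic capacities of a monotone toric domain all coincide. We show that, in every dimension, they coincide on a whole $C^2$-neighborhood of each strictly monotone toric domain, and of each strongly convex $S^1$-invariant domain. The nearby domains need not have any symmetry. In dimensions six and higher we also show that strictness cannot be dropped, and that $C^2$ cannot be replaced by $C^{1,\gamma}$ for any $\gamma<1$.
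\end{abstract}

\maketitle

\section{Introduction}

A {\em symplectic capacity} assigns a number in $[0,\infty]$ to each symplectic manifold of dimension $2n$. It must be monotone under symplectic embeddings and scale linearly with the symplectic form; see \cite{chls}. It is {\em normalized} if it takes the value $r$ on both
$$B(r)=\{\pi|z|^2<r\}\qquad\text{and}\qquad Z(r)=\{\pi|z_n|^2<r\}$$
in $\CC^n$. By Gromov's nonsqueezing theorem \cite{gromov}, two examples are
$$c_G(X)=\sup\{r \mid B(r)\hookrightarrow X\},\qquad c_Z(X)=\inf\{r\mid X\hookrightarrow Z(r)\}.$$
Every normalized capacity lies between these, so all of them agree on $X$ exactly when $c_G(X)=c_Z(X)$. The strong Viterbo conjecture predicted this equality for convex $X$. Haim-Kislev and Ostrover \cite{hko} disproved the conjecture, which leaves the problem of deciding where equality does hold.

To describe what is known, let $n\ge2$ and $\Sph=\{\pi|z|^2=1\}\subset\CC^n$. By a {\em domain} we mean a set
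$$X_f=\{\sqrt s\,x \mid x\in\Sph,\ 0\le s<f(x)\},$$
where $f:\Sph\to(0,\infty)$ is smooth. The $C^k$ topology on domains is the $C^k$ topology on the functions $f$. A domain is {\em circular} if it is invariant under the Hopf action $z\mapsto e^{2\pi it}z$. It is {\em toric} if it has the form
$$\{h(\pi|z_1|^2,\dots,\pi|z_n|^2)<1\},$$
with $h$ smooth and homogeneous of degree one on $\RR^n_{\ge0}\setminus\{0\}$. A toric domain is {\em monotone} if all $\partial_ih\ge0$, and {\em strictly monotone} if all $\partial_ih>0$. The following theorem is due to Gutt, Hutchings and Ramos \cite{ghr} when $n=2$, and to Cristofaro-Gardiner and Hind in general.

\begin{theorem}[\cite{cgh}]\label{old}
If $X$ is a monotone toric domain, then $c_G(X)=c_Z(X)$.
\end{theorem}

The same conclusion holds for convex circular domains, by an argument of Ostrover (see \cite{ghr}). Melo, Ramos and Vicente \cite{mrv} recently proved it for dynamically convex circular domains in $\CC^2$. Each of these families has infinite codimension in the space of domains. On the other hand, Abbondandolo, Benedetti and Edtmair \cite{abe}, extending work of Edtmair \cite{edt}, proved agreement on a $C^2$-neighborhood of the round ball.

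Our main theorem provides such a neighborhood far from the ball. Here {\em strongly convex} means that the boundary has positive definite second fundamental form.

\begin{theorem}\label{agree}
Let $X_0\subset\CC^n$ be a strictly monotone toric domain, or a strongly convex circular domain. Then all normalized symplectic capacities agree on every domain $X$ that is sufficiently $C^2$-close to $X_0$. Their common value is the action of a closed characteristic on $\partial X$.
\end{theorem}

Replacing $h$ by $h+\eps\sum x_i$ and letting $\eps\to0$ recovers Theorem \ref{old}. Taking $X_0$ to be the ball recovers the agreement result of \cite{abe}. Corollary \ref{four} below extends the result of \cite{mrv} in a similar way.

It is natural to hope that Theorem \ref{agree} holds near {\em every} monotone toric domain. This is false.

\begin{theorem}\label{sharp}
Let $n\ge3$ and $\gamma<1$. Every $C^{1,\gamma}$-neighborhood of the ball in $\CC^n$ contains a monotone toric domain that is a $C^\infty$-limit of domains $X$ with $c_G(X)<c_Z(X)$.
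\end{theorem}

Thus neither strictness nor the $C^2$ topology can be given up in Theorem \ref{agree}. Counterexamples $C^1$-close to the ball were found in \cite{abe}. Ours come from a $2$-torsion obstruction; for another appearance of torsion in the study of capacities, see \cite{deutsch}.

Some questions remain. Our neighborhoods are not explicit, and we do not decide whether strictness is needed when $n=2$. We have also been unable to determine whether capacities agree on all dynamically convex toric domains when $n\ge3$.

The proof of Theorem \ref{agree} has two ingredients. Let $X_{f_0}$ be circular and put $r=\min f_0$, so that $B(r)\subset X_{f_0}$. Call $b\in\Sph$ a {\em touching point} if $f_0(b)=r$. The function
$$\delta_b(x)=1-\pi^2|\langle x,b\rangle|^2$$
on $\Sph$ is Hopf invariant, and is comparable to the square of the distance $d_b$ to the Hopf circle through $b$. We say that $X_{f_0}$ is {\em strictly supported} if for each touching point $b$ there is a $\kappa>0$ with
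$$c_Z(X_{f_0+\kappa\delta_b})\le r.$$
This condition involves only circular domains. No assumption is made on the shape of the set of touching points.

\begin{theorem}\label{stable}
The conclusions of Theorem \ref{agree} hold for every strictly supported circular domain $X_0$.
\end{theorem}

\begin{theorem}\label{main}
Strictly monotone toric domains are strictly supported.
\end{theorem}

Granting these, Theorem \ref{agree} follows quickly.

\begin{proof}[Proof of Theorem \ref{agree}]
The toric case is immediate from Theorems \ref{stable} and \ref{main}. Suppose that $X_{f_0}$ is strongly convex and circular, and let $b$ be a touching point. For small $\kappa$ the domain $X_{f_0+\kappa\delta_b}$ is still convex, so Ostrover's argument applies to it. It contains $B(r)$, and the two boundaries share the Hopf circle through $\sqrt r\,b$. It therefore lies in each half-space that supports $B(r)$ at a point of this circle. These half-spaces intersect in a unitary image of $Z(r)$. Hence $X_{f_0}$ is strictly supported, and Theorem \ref{stable} applies.
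\end{proof}

\section{Construction of a normal form}

This section proves Theorem \ref{stable}. In section \ref{two1} we show that strict support implies a nonresonance condition. In section \ref{two2} we use that condition to put nearby domains into a normal form, and in section \ref{two3} we read off their capacities.

The overall plan, a reduction in the style of Bottkol \cite{bottkol} followed by averaging and Moser's argument, is the one used in \cite{ab,abe} near Zoll contact forms. The difference here is that the unperturbed Reeb flow is far from periodic. The reduction is therefore available only near the touching points, and we need an upper bound that is accurate to second order at the minimum.

\subsection{Contact forms and resonance}\label{two1}

Let $\alpha_0$ be the restriction to $\Sph$ of the radial Liouville form. Its Reeb field $R(x)=2\pi ix$ generates the Hopf action, and its kernel $\xi_x$ is the Hermitian orthogonal complement of $x$. Radial projection identifies the contact form on $\partial X_f$ with $f\alpha_0$.

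\begin{lemma}\label{lift}
If a diffeomorphism $\varphi$ of $\Sph$ satisfies $\varphi^*(f\alpha_0)=g\alpha_0$, then every capacity takes the same value on $X_f$ and $X_g$.
\end{lemma}

\begin{proof}
The map $\sqrt s\,x\mapsto\sqrt{sf(\varphi(x))/g(x)}\,\varphi(x)$ is a symplectomorphism from $X_g\setminus\{0\}$ to $X_f\setminus\{0\}$. For $\lambda<1$, some Hamiltonian diffeomorphism of $X_g$ moves $\lambda X_g$ off the origin. Hence $\lambda X_g\hookrightarrow X_f$, and likewise $\lambda X_f\hookrightarrow X_g$. Let $\lambda\to1$.
\end{proof}

Now fix a circular domain $X_{f_0}$ with $r=\min f_0$. At a touching point $b$, define $A_b:\xi_b\to\xi_b$ by
$$r\,d\alpha_0(A_bw,w')=\Hess f_0(w,w').$$
We call $X_{f_0}$ {\em nonresonant} if no $A_b$ has an eigenvalue in $2\pi i\ZZ\setminus\{0\}$.

\begin{lemma}\label{nonres}
A strictly supported circular domain is nonresonant.
\end{lemma}

\begin{proof}
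Scale so that $r=1$, and suppose that $A_b$ has an eigenvalue in $2\pi i\ZZ\setminus\{0\}$. Let $F=f_0+\kappa\delta_b$ with any $\kappa>0$. We show that $c_G(X_F)>1$, which by nonsqueezing contradicts strict support.

The Hessian of $F$ on $\xi_b$ is positive definite. By Williamson's theorem there are linear symplectic coordinates $z'=(z_2,\dots,z_n)$ on $\xi_b$ in which $\frac12\Hess F=\pi\sum\lambda_j|z_j|^2$ with $\lambda_j>0$. If all $\lambda_j\le1$, then $0\le\frac12\Hess f_0<\pi|z'|^2$ for $z'\neq0$. This would give $\|A_b\|<2\pi$ in these coordinates. So we may assume $\lambda_2>1$.

Hamiltonian diffeomorphisms of $\CC P^{n-1}$ lift to diffeomorphisms of $\Sph$ preserving $\alpha_0$, and they realize every symplectic linear map between tangent spaces. By Lemma \ref{lift} we may thus assume that $b$ lies on the $z_1$-axis and that the coordinates $z'$ are the standard ones.

Write $X_F=\{H<1\}$ with $H$ homogeneous of degree two. Near the Hopf circle through $b$ we have $H=\pi|z|^2-\pi\sum_{j\ge2}\lambda_j|z_j|^2+O(|z'|^3)$. For $z\in\Sph$ near this circle, it follows that $H(z+\eps e_2)-1$ equals
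$$-\pi|z_2|^2-\pi(\lambda_2-1)|z_2+\eps|^2-\pi\sum_{j\ge3}\lambda_j|z_j|^2+O\big((|z'|+\eps)^3\big).$$
The quadratic part is negative definite in $(z',\eps)$. On the rest of $\Sph$, the function $H$ is bounded above by a constant less than $1$. So for small $\eps>0$ the open set $X_F$ contains the closed ball $\overline{B(1)}+\eps e_2$, and $c_G(X_F)>1$.
\end{proof}

\subsection{Perturbations of a circular domain}\label{two2}

Consider a sequence $f_k\to f_0$ in $C^2$. In this subsection $C$ denotes constants independent of $k$, and norms are taken in the round metric. The notation $P=o(Q)$ means that $|P|\le\eps_kQ$ pointwise, for constants $\eps_k\to0$.

\begin{proposition}\label{normal}
Suppose that $X_{f_0}$ is circular and nonresonant. After passing to a subsequence, there are a touching point $b$, numbers $r_k\to r$ and diffeomorphisms $\varphi_k$ of $\Sph$ such that $\varphi_k^*(f_k\alpha_0)=g_k\alpha_0$, where
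$$g_k\ge r_k\qquad\text{and}\qquad g_k=r_k+(f_0-r)+o(\delta_b).$$
Moreover, $r_k$ is the action of a closed Reeb orbit of $f_k\alpha_0$, and these orbits converge in $C^1$ to the Hopf circle through $b$.
\end{proposition}

\begin{proof}
We take $k$ large and drop it from the notation. Let $Y$ and $Y_0$ be the Reeb fields of $\alpha=f\alpha_0$ and $f_0\alpha_0$, so that $Y\to Y_0$ in $C^1$. The vector field $v_0=R-f_0Y_0$ is Hopf equivariant and tangent to $\xi$, and
\begin{equation}\label{v0}
\iota_{v_0}d(f_0\alpha_0)=\iota_Rd(f_0\alpha_0)=-df_0.
\end{equation}

{\bf Step 1.} We first construct a circle action near the touching points whose orbits are approximate Reeb orbits.

Let $P_x:\CC^n\to\xi_x$ be the orthogonal projection. For $(x,\tau,v)\in\Sph\times\RR\times\CC^n$, let $\gamma$ solve
$$\dot\gamma=\tau Y(\gamma)+P_\gamma(e^{2\pi it}v),\qquad\gamma(0)=x,$$
and put $q=\int_0^1e^{-2\pi it}\gamma(t)\,dt$. Consider the equations
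\begin{equation}\label{shoot}
\gamma(1)=x,\qquad\langle v,q\rangle=0\in\CC
\end{equation}
for the unknowns $(\tau,v)$. When $f=f_0$ they are solved by $(f_0(x),v_0(x))$, with $\gamma(t)=e^{2\pi it}x$.

We linearize this solution at a touching point $x=b$, where $v_0(b)=0$. The curve $y(t)=e^{-2\pi it}\gamma(t)$ satisfies $\dot y=\tau Y_0(y)-R(y)+P_yv$. The vector field
$$rY_0-R=(r/f_0-1)R-(r/f_0)v_0$$
vanishes along the Hopf circle through $b$. By \eqref{v0}, its derivative at $b$ is $0\oplus A_b$ on $\RR R(b)\oplus\xi_b$. So the derivative of \eqref{shoot} with respect to $(\tau,v)$ is
$$(\tau',v')\mapsto\Big(\frac{\tau'}rR(b)+\int_0^1e^{tA_b}P_bv'\,dt,\ \langle v',b\rangle\Big).$$
By nonresonance, this is an isomorphism onto $T_b\Sph\times\CC$.

Put $N_j=\{f_0<r+j\rho\}$, where $\rho>0$ is small and fixed. The maps defining \eqref{shoot} converge in $C^1$, since $Y$ does. By the implicit function theorem and compactness, for $x\in N_4$ there is a unique solution $(\tau(x),v(x))$ within a fixed distance of $(f_0(x),v_0(x))$. It is smooth in $x$ and converges to $(f_0,v_0)$ in $C^1$. Write $\gamma_x$ and $q(x)$ for the corresponding loop and integral, so that $q$ converges in $C^1$ to the inclusion.

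If $(x,\tau,v)$ solves \eqref{shoot}, then so does $(\gamma(s),\tau,e^{2\pi is}v)$. By uniqueness, for $x\in N_3$,
$$\tau(\gamma_x(s))=\tau(x),\quad v(\gamma_x(s))=e^{2\pi is}v(x),\quad q(\gamma_x(s))=e^{2\pi is}q(x).$$
Take a fixed cutoff $\chi$, supported in $N_4$ and equal to $1$ on $N_3$. Let $u(x)$ be the radial projection to $\Sph$ of $x+\chi(x)(q(x)-x)$. Then $u\to\operatorname{id}$ in $C^1$, so $u$ is a diffeomorphism. On $N=N_1$ we have $u_*(\tau Y+Pv)=R$.

\medskip
{\bf Step 2.} Next we estimate how far $\beta=u_*\alpha$ is from being Hopf invariant.

The forms $\beta$ and $d\beta$ converge uniformly to $f_0\alpha_0$ and $d(f_0\alpha_0)$. Let $\bar\beta$ be the Hopf average of $\beta$, and put
$$T=\bar\beta(R),\qquad r'=\min T,\qquad D=T-r'.$$
Since $dT=-\iota_Rd\bar\beta$, we have $T\to f_0$ in $C^1$, and so $r'\to r$.

On $N$ the function $\beta(R)=\tau\circ u^{-1}$ is invariant, so it equals $T$. The map $V=v\circ u^{-1}$ is equivariant on $N$, and $V(x)\in\xi_x$ by the second equation in \eqref{shoot}. Hence
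$$\vartheta=-\iota_Vd(f_0\alpha_0)$$
is an invariant $1$-form on $N$, and $|\vartheta|$ is comparable to $|V|$. By \eqref{v0}, $\vartheta\to df_0$ in $C^1$. Because $\iota_Yd\alpha=0$, we have
$$\iota_Rd\beta=u_*(\iota_{Pv}d\alpha)=-\vartheta+o(|\vartheta|).$$
Averaging this identity and then applying Cartan's formula gives
\begin{equation}\label{defect}
dT=\vartheta+o(|\vartheta|),\qquad L_R\beta=o(|\vartheta|)\qquad\text{on }N.
\end{equation}

\begin{claim*}
We have $|\vartheta|\le C\sqrt D$ on $N$, and $|dT|\le C\sqrt D$ on $\Sph$.
\end{claim*}

Outside $N_{1/2}$ we have $D\ge\rho/4$, and there is nothing to prove. For $x\in N_{1/2}$, follow the unit speed geodesic in the direction $-\vartheta(x)$ for time $c|\vartheta(x)|$, where $c>0$ is a small constant. It stays in $N$. By \eqref{defect} and the uniform $C^1$ bound on $\vartheta$, the derivative of $T$ along it is at most $-|\vartheta(x)|/2$. Therefore $r'\le T(x)-c|\vartheta(x)|^2/2$. Together with \eqref{defect}, this proves the claim.

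\medskip
{\bf Step 3.} We now replace $\beta$ by $\bar\beta$, at the cost of an error $o(D)$.

Put $\eta=\beta-\bar\beta$. Integration by parts gives
$$\eta=\int_0^1(t-\tfrac12)\,(e^{2\pi it})^*L_R\beta\,dt.$$
So $\eta=o(\sqrt D)$ on $N$, by \eqref{defect} and the claim. The same holds outside $N$, where $D$ is bounded below.

The forms $\beta_s=\bar\beta+s\eta$, for $0\le s\le1$, converge to $f_0\alpha_0$ together with their exterior derivatives. Thus they are contact forms, and $d\beta_s$ is uniformly nondegenerate on $\ker\beta_s$. Let $Y_s$ be the Reeb field of $\beta_s$ and put $m_s=\eta(Y_s)$. Define $W_s\in\ker\beta_s$ by
$$\iota_{W_s}d\beta_s=m_s\beta_s-\eta.$$
As in Gray's theorem, the flow $\psi_s$ of $W_s$ satisfies
$$\psi_1^*\beta=e^\ell\bar\beta,\qquad\ell=\int_0^1m_s\circ\psi_s\,ds.$$

Clearly $W_s=o(\sqrt D)$. We check that $m_s=o(D)$, which needs proof only on $N$. There $\beta_s(R)=T$, so $Y_s=R/T+Y'_s$ with $Y'_s\in\ker\beta_s$ and
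$$T\,\iota_{Y'_s}d\beta_s=-\iota_Rd\beta_s=dT-sL_R\beta.$$
Hence $|Y'_s|\le C\sqrt D$. Since $\eta(R)=0$ on $N$, we get $m_s=\eta(Y'_s)=o(D)$.

The claim also gives $dD(W_s)=o(D)$, so $D\circ\psi_s\le2D$. Therefore $\ell=o(D)$. Writing $\alpha_1=\bar\beta/T$, we conclude that
\begin{equation}\label{gray}
\psi_1^*\beta=g'\alpha_1,\qquad g'=T+o(D).
\end{equation}
In particular $g'\ge r'$.

\medskip
{\bf Step 4.} We identify $\alpha_1$ with $\alpha_0$, keeping control near a minimum point $p$ of $T$.

The form $\alpha_1$ is invariant and $\alpha_1(R)=1$, so $\nu=\alpha_1-\alpha_0$ descends to $\CC P^{n-1}$. Since $T\to f_0$ in $C^1$, both $\nu$ and $d\nu$ are $o(1)$. In normal coordinates $y$ centered at $[p]$, put $a(y)=\int_0^1\nu_{ty}(y)\,dt$. The homotopy formula gives
$$(\nu-da)_y=\int_0^1t\,\iota_y(d\nu)_{ty}\,dt=o(|y|).$$
After multiplying $a$ by a fixed cutoff, we obtain a global form $\nu'=\nu-da$ with $\nu'=o(d_p)$ and $d\nu'=o(1)$.

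The map $G(x)=e^{-2\pi ia(x)}x$ satisfies $G^*\alpha_1=\alpha_0+\nu'$. The contact forms $\alpha'_s=\alpha_0+s\nu'$ all have Reeb field $R$. Define $W'_s\in\ker\alpha'_s$ by $\iota_{W'_s}d\alpha'_s=-\nu'$. The flow $\psi'_s$ of $W'_s$ is equivariant, it satisfies $(\psi'_s)^*\alpha'_s=\alpha_0$, and $W'_s=o(d_p)$. So $\Xi=G\circ\psi'_1$ satisfies $\Xi^*\alpha_1=\alpha_0$, and it covers a map of $\CC P^{n-1}$ that moves each point a distance $o(d_p)$.

By the claim, $\sqrt D$ is uniformly Lipschitz. Hence $D\le Cd_p^2$ and $|dT|\le Cd_p$. Combining this with \eqref{gray}, we find
\begin{equation}\label{almost}
g'\circ\Xi\ge r',\qquad g'\circ\Xi=T+o(d_p^2).
\end{equation}

\medskip
{\bf Step 5.} It remains to compare $T$ with $f_0$.

Pass to a subsequence along which $p$ converges. The limit is a touching point $b$. Choose unitary maps $U\to\operatorname{id}$ with $Ub=p$. Since $dT(p)=0$, equation \eqref{defect} gives $\vartheta(p)=0$. So $U^*\vartheta-df_0$ vanishes on the Hopf circle through $b$, and it tends to zero in $C^1$ near this circle. Using \eqref{defect} again, $d(T\circ U-f_0)=o(d_b)$ on a fixed neighborhood of the circle. Integrating,
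$$T\circ U=r'+(f_0-r)+o(d_b^2).$$
Outside that neighborhood the same estimate holds by uniform convergence.

Take $r_k=r'$ and $\varphi_k=u^{-1}\circ\psi_1\circ\Xi\circ U$. Then $g_k=g'\circ\Xi\circ U$ has the stated properties, by \eqref{almost}. Finally $V(p)=0$, so $\gamma_{u^{-1}(p)}$ is a reparametrized Reeb orbit of $\alpha$ with action $T(p)=r'$. These loops converge in $C^1$ to $t\mapsto e^{2\pi it}b$.
\end{proof}

\subsection{Agreement of capacities}\label{two3}

\begin{proof}[Proof of Theorem \ref{stable}]
If the theorem fails for $X_0=X_{f_0}$, there is a sequence $f_k\to f_0$ in $C^2$ such that its conclusion fails for every $X_{f_k}$. By Lemma \ref{nonres} we can apply Proposition \ref{normal}. For the resulting point $b$, choose $F=f_0+\kappa\delta_b$ with $\kappa>0$ and $c_Z(X_F)\le r$. Since $0\le f_0-r\le C\delta_b$, we have
$$\frac{r_k}rF=r_k+(f_0-r)+\kappa\delta_b+o(\delta_b)\ge g_k$$
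for large $k$. Thus
$$B(r_k)\subset X_{g_k}\subset\sqrt{r_k/r}\;X_F.$$
By Lemma \ref{lift}, $c_G(X_{f_k})=c_Z(X_{f_k})=r_k$. This number is the action of a closed characteristic, so we have a contradiction.
\end{proof}

In dimension four the upper bound is available from another source. Recall that a domain in $\CC^2$ is {\em dynamically convex} if all closed Reeb orbits on its boundary have rotation number greater than $1$ in a global trivialization of the contact structure. Edtmair \cite{edt} proved that for such a domain, $c_Z$ is the infimum of the actions of the unknotted simple closed orbits with self-linking number $-1$.

\begin{corollary}\label{four}
Let $X_0\subset\CC^2$ be circular and dynamically convex. Then all normalized capacities agree on every dynamically convex domain sufficiently $C^2$-close to $X_0$.
\end{corollary}

\begin{proof}
At a touching point $b$, the eigenvalues of $A_b$ are $\pm2\pi i\lambda$ for some $\lambda\ge0$. The Hopf flow has rotation number $2$, and $A_b$ rotates negatively. So the Reeb orbit through $b$ has rotation number $2-\lambda$. Hence $\lambda<1$, and $X_0$ is nonresonant.

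Now let $X_{f_k}\to X_0$ be dynamically convex domains, and apply Proposition \ref{normal}. Then $c_G(X_{f_k})\ge r_k$. For large $k$ the orbit of action $r_k$ is transversely isotopic to a Hopf circle, so Edtmair's theorem gives $c_Z(X_{f_k})\le r_k$. Thus no sequence of counterexamples converges to $X_0$.
\end{proof}

\section{Construction of an embedding into a cylinder}

Here we prove Theorem \ref{main}. Following \cite{cgh}, which builds on \cite{bh}, we apply a product of planar maps in each reduced space of the Hopf action. The domains $X_{f_0+\kappa\delta_b}$ are in general not toric, and need not lie in the $L$-shaped domains of \cite{cgh}. We therefore need planar maps that control the angle as well as the radius. These are built in section \ref{three1} by the method of nested discs of Traynor and Schlenk \cite{traynor,schlenk}, and applied in section \ref{three2}.

\subsection{Maps of the plane}\label{three1}

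Write $w=\sqrt{x/\pi}\,e^{2\pi i\theta}$. Given $a,\eta>0$, define
$$Q(t)=\big\{0<x-a<\max(t,\eta\sqrt t),\ \ |\theta|<\min(\tfrac12,\tfrac{\sqrt t}{2\eta})\big\}\subset\CC.$$
This is an increasing family of open topological discs, and $Q(t)$ has area $t$.

\begin{lemma}\label{planar}
For any $\eps,\Lambda>0$ there is a compactly supported Hamiltonian isotopy $\sigma^u$ of $\CC$, from the identity to a map $\sigma$, such that:
\begin{enumerate}
\item $\sigma(w)\in Q(\pi|w|^2+\eps)$ whenever $\pi|w|^2\le\Lambda$;
\item $\pi|\sigma^u(w)|^2\le\pi|w|^2+a+\eta^2+\eps$ for all $u$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_j=j\eps/2$, and fix $J$ with $t_J\ge\Lambda$. Inductively choose smoothly bounded closed discs $K_1,\dots,K_J$, each in the interior of the next, such that $K_j$ has area $t_j$ and lies in $Q(t_{j+1})$. They all lie in the open round disc $D$ of area $a+t_{J+1}+\eta^2$ centered at $0$.

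By Moser's theorem, two smoothly bounded closed discs of equal area inside an open disc are related by a compactly supported area preserving diffeomorphism. Apply this in $D$, then in the interior of $K_J$, and so on. We obtain a map $\sigma$, supported in $D$, that takes $\{\pi|w|^2\le t_j\}$ onto $K_j$ for each $j$.

If $t_{j-1}\le\pi|w|^2\le t_j$ with $j\le J$, then $\sigma(w)\in Q(t_{j+1})\subset Q(\pi|w|^2+\eps)$. This gives (1), and also (2) for $\sigma$ at these points. If $\pi|w|^2\ge t_J$, then (2) holds for $\sigma$ because $\sigma$ is supported in $D$.

The maps $w\mapsto u\sigma(w/u)$, for $0<u\le1$, also satisfy (2). For small $u$ they are supported in a round disc of area less than $\eps$. Inside that disc they can be joined to the identity, since the group of compactly supported area preserving diffeomorphisms of a disc is connected. This last isotopy satisfies (2) automatically.
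\end{proof}

\subsection{An embedding of enlarged toric domains}\label{three2}

After rescaling, Theorem \ref{main} takes the following form.

\begin{proposition}
Let $X_{f_0}$ be a strictly monotone toric domain with $\min f_0=1$, and let $b$ be a touching point. There is a $\kappa>0$ such that $X_{f_0+\kappa\delta_b}\hookrightarrow Z(1+\eps)$ for every $\eps>0$.
\end{proposition}

\begin{proof}
Put $x_i=\pi|z_i|^2$, and write $X_{f_0}=\{h(x)<1\}$. By homogeneity and compactness, $\partial_ih\ge c_0$ for some $c_0>0$. Let $a_i=\pi|b_i|^2$ and $I=\{i\mid a_i>0\}$. Using the torus action and relabeling, we may assume that all $b_i\ge0$ and that $n\in I$.

On the simplex $\sum x_i=1$ we have $h=1/f_0\le1$, with equality at $a$. The point $a$ is interior to the face indexed by $I$. Therefore
\begin{equation}\label{flat}
h(a+e)\ge1-C|e|^2
\end{equation}
whenever $a+e$ lies in this face.

Let $\Lambda=\max f_0+1$, so that $X_{f_0+\kappa\delta_b}\subset B(\Lambda)$ for $\kappa\le1$. We will choose a small $\eta>0$ and then $\kappa$, both independent of $\eps$. For now assume $n\eta^2<a_n/2$.

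\medskip
{\bf Step 1.} We define a symplectomorphism $\Psi$ of $\CC^n$ preserving $s=\pi|z|^2$.

On $\{z_n\ne0\}$ use the coordinates $s$, $\theta=\arg(z_n)/2\pi$ and $\zeta_i=e^{-2\pi i\theta}z_i$ for $i<n$. In these coordinates the symplectic form is $ds\wedge d\theta$ plus the standard form in $\zeta$. For $i\in I\setminus\{n\}$, let $\sigma_i^u$ be given by Lemma \ref{planar} with parameters $a_i,\eta,\eps/n,\Lambda$. For $i\notin I$, let $\sigma_i^u$ be the identity. Put
$$E=\{x_n\ge1+\eps,\ s\le\Lambda\},$$
and move $E$ by the isotopy
$$(s,\theta,\zeta)\mapsto\big(s,\theta,\sigma_1^u(\zeta_1),\dots,\sigma_{n-1}^u(\zeta_{n-1})\big).$$
Since $x_n=s-\pi|\zeta|^2$, part (2) of the lemma shows that throughout the isotopy
$$x_n\ge1+\eps-\sum_{i<n}a_i-n\eta^2-\eps>a_n/2.$$
So we may multiply the generating Hamiltonian by a function of $x_n$ that vanishes near $0$ and equals $1$ on $[a_n/3,\infty)$, without changing the motion of $E$. The result is a smooth Hopf invariant Hamiltonian on $\CC^n$. Its flow preserves $s$, hence is complete. Let $\Psi$ be the time-one map.

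\medskip
{\bf Step 2.} We estimate the position of $\Psi(E)$. Take a point of $E$, and put $t_i=\pi|\zeta_i|^2+\eps/n$ and $\Delta=s-1$. Then $\sum_{i<n}t_i\le\Delta\le\Lambda$. Let $z$ be the image of this point under $\Psi$, and let $x=(\pi|z_i|^2)_i$.

\begin{claim*}
If $\eta$ is small enough, then
$$h(x)\ge1+\tfrac12c_0\Delta\qquad\text{and}\qquad\delta_b(z/\sqrt s)\le C_\eta\Delta,$$
where $C_\eta$ does not depend on $\eps$ or on the point.
\end{claim*}

For $i<n$, put $y_i=\min(x_i-a_i,t_i)\ge0$ and $e_i=x_i-a_i-y_i$. Then $e_i=0$ for $i\notin I$. For $i\in I\setminus\{n\}$, part (1) of the lemma gives $0\le e_i\le\min(\eta\sqrt{t_i},\eta^2)$. Now put
$$y_n=\Delta-\sum_{i<n}y_i\ge0,\qquad e_n=-\sum_{i<n}e_i.$$
Then $x=a+e+y$, the point $a+e$ lies in the face indexed by $I$, and $|e|\le C\eta\sqrt\Delta$ with $C$ independent of $\eta$. Strict monotonicity and \eqref{flat} give
$$h(x)\ge h(a+e)+c_0\Delta\ge1+(c_0-C\eta^2)\Delta.$$
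This proves the first inequality for small $\eta$, which we now fix.

For the second, compare $e^{-2\pi i\theta}z$ with $b$ one coordinate at a time. If $i\notin I$, then $x_i\le\Delta$. If $i\in I$, then
$$|\sqrt{x_i}-\sqrt{a_i}|\le\frac{|x_i-a_i|}{\sqrt{a_i}}\le C\sqrt\Delta,$$
and the argument of the $i$th coordinate is at most $\pi\sqrt\Delta/\eta$ in absolute value. Since $s\ge1$, it follows that
$$\delta_b(z/\sqrt s)\le\pi|e^{-2\pi i\theta}z-b|^2\le C_\eta\Delta.$$
The claim is proved.

Take $\kappa=\min(1,c_0/2C_\eta)$. Evaluating $f_0\geq 1$ and $\delta_b$ at $z/\sqrt s$, we obtain
$$s=f_0\,h(x)\ge f_0+\tfrac12c_0\Delta\ge f_0+\kappa\delta_b.$$
Thus $\Psi(E)$ is disjoint from $X_{f_0+\kappa\delta_b}$. Consequently $\Psi^{-1}$ maps this domain into $B(\Lambda)\setminus E\subset Z(1+\eps)$.
\end{proof}

\section{Construction of domains where capacities disagree}

This section proves Theorem \ref{sharp}. In section \ref{four1} we find monotone domains with a flat face and perturb them. In section \ref{four2} we separate $c_G$ from $c_Z$ for the perturbed domains. Throughout, $n\ge3$, $z=(z',w)\in\CC^2\times\CC^{n-2}$ and $S=\pi|z'|^2$.

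\subsection{Domains with a flat face}\label{four1}

Fix a smooth function $k$ with $0\le k'\le1$, such that $k=0$ on $[0,1]$ and $k(t)=t-2$ for $t\ge3$. For small $\delta>0$ put $k_\delta(t)=\delta k(t/\delta)$ and
$$X_0=\{H<1\},\qquad H=S+\pi|z|^2k_\delta(t),\qquad t=|w|^2/|z|^2.$$
The derivatives of $H$ with respect to $S$ and $\pi|w|^2$ are $1+k_\delta-tk_\delta'$ and $k_\delta+(1-t)k_\delta'$. Both are nonnegative, so $X_0$ is a monotone toric domain.

On $\Sph$, the function $H-1=k_\delta(t)-t$ is $O(\sqrt\delta)$ in $C^1$ and bounded in $C^2$. By interpolation, $X_0$ converges to the ball in $C^{1,\gamma}$ as $\delta\to0$, for every $\gamma<1$. From now on $\delta$ is fixed.

We have $H\ge S$ everywhere, $H=S$ where $t\le\delta$, and $H<\pi|z|^2$ where $w\ne0$. By compactness there is a $\rho>0$ such that
\begin{equation}\label{face}
B(1)+(0,w)\subset X_0\subset\{S<1\}\qquad\text{for all }|w|<2\rho.
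\end{equation}
In particular $X_0$ coincides with $\{S<1\}$ over $\{|w|<2\rho\}$.

Let $W=\{|w|<\rho\}$. Join two parallel spheres $\CC P^1\times\{w_1\}$ and $\CC P^1\times\{w_2\}$ by a tube. This gives a closed connected oriented surface $\Sigma\subset\CC P^1\times W$ whose projection to $\CC P^1$ has degree $2$. Let $N\subset\CC P^1\times W$ be an open tubular neighborhood of $\Sigma$. Choose a smooth function $0\le\chi\le1$ that is compactly supported in $N$ and equal to $1$ near $\Sigma$. Define
$$X_\eps=X_0\cup\{1\le S<1+\eps\chi([z'],w)\}.$$
For small $\eps$ these are domains, and $X_\eps\to X_0$ in $C^\infty$.

\subsection{Two estimates}\label{four2}

We use the following standard facts. For the first see \cite{gromov,ms}, and for the others see \cite{chirka}.

\begin{itemize}
\item[(a)] Let $M$ be a closed symplectic manifold, and let $A$ be a generator of $\pi_2(M)\cong\ZZ$ with positive area. For compatible $J$, the $J$-holomorphic spheres in class $A$ are simple and form compact moduli spaces. These become oriented manifolds of the expected dimension, with evaluation maps transverse to a given submanifold, after perturbing $J$ in any open set met by all the spheres concerned. Generic paths of $J$ give cobordisms.
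\item[(b)] (Lelong) A holomorphic curve that is closed in $B(c)$ and passes through the center has area at least $c$. Equality holds only for a flat disc of multiplicity one. In a compact K\"ahler manifold, the corresponding bound for a geodesic ball of radius $R\to0$ is $(1-o(1))\pi R^2$.
\item[(c)] (Bishop) A sequence of closed holomorphic curves of bounded area in an open subset of $\CC^n$ has a subsequence converging, as currents, to such a curve with multiplicities. Near a smooth point of the limit with multiplicity one, the curves are graphs and converge smoothly.
\end{itemize}

Theorem \ref{sharp} follows from the next proposition.

\begin{proposition}
As $\eps\to0$ we have $c_G(X_\eps)\le1+o(\eps)$, whereas $c_Z(X_\eps)\ge1+\eps/2$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We bound $c_G$ by using the fact that $\Sigma$ has even degree.

Compactify $\{S<1+2\eps\}\subset\CC^2$ by adding a line $L=\CC P^1$. The result is $\CC P^2$ with the Fubini--Study form, for which lines have area $1+2\eps$. Then
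$$X_\eps\subset M=\CC P^2\times\mathbb T,$$
where $\mathbb T$ is a large flat complex torus. Let $\Delta=L\times\mathbb T$, and regard $N$ as a subset of $\Delta$. We have $1+2\eps-S\le\pi\operatorname{dist}(\cdot,\Delta)^2$. The support of $\chi$ is a compact subset of $N$. So for small $\eps$, the geodesic ball of radius $\sqrt{2\eps/\pi}$ about any point of $\Delta\setminus N$ is disjoint from $X_\eps$.

Suppose that $\overline{B(c)}$ embeds in $X_\eps$, with center $p$. Choose a compatible $J$ that is the pushforward of $i$ on this ball, is the product structure outside $X_\eps$, and is generic in between. The spheres through $p$ in the class of a line form a closed surface $\mathcal M$. By positivity of intersections each of them meets $\Delta$ exactly once, and this defines a map $\mathcal M\to\Delta$.

The composition $\mathcal M\to\Delta\to L$ has odd degree. Indeed, this holds for the product complex structure, where $\mathcal M$ is the pencil of lines through $p$. It persists along a generic path of almost complex structures that are fixed near $\Delta$.

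On the other hand, $H_2(N;\ZZ/2)$ is generated by $[\Sigma]$, which maps to zero in $H_2(L;\ZZ/2)$. So some sphere in $\mathcal M$ meets $\Delta$ outside $N$. Applying (b) to this sphere in the two disjoint balls gives
$$1+2\eps\ge c+(1-o(1))\,2\eps.$$
Hence $c\le1+o(\eps)$.

\medskip
{\bf Step 2.} We begin the bound on $c_Z$, which uses the fact that $\Sigma$ has nonzero degree.

Suppose that $c_Z(X_\eps)<1+\eps/2$ along a sequence $\eps\to0$. Then $\overline{X_\eps}$ embeds in $M'=S^2\times\mathbb T'$, where $\mathbb T'$ is a torus and $S^2$ has area less than $1+\eps/2$. Choose $J$ equal to $i$ on $\overline{X_\eps}$ and generic elsewhere.

The spheres in class $[S^2]$ with one marked point form a closed oriented $2n$-manifold. Its evaluation map to $M'$ has degree one, as it does for the product structure. The preimage $P$ of $\{0\}\times W$ is therefore an oriented manifold that maps properly to $W$ with degree one.

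\begin{claim*}
Choose an element of $P$ for each $\eps$. Along a subsequence, the parts of these spheres in $X_0$ converge with multiplicity one to a disc $\{z'\in\ell,\ S<1\}\times\{w\}$, where $\ell\in\CC P^1$ and $w\in\overline W$.
\end{claim*}

By (b) and (c), a subsequence converges to a curve of area at most $1$ through a point $(0,w)$. By \eqref{face} and (b), this curve is a flat disc through the center of $B(1)+(0,w)$. It is closed in $X_0$, so its boundary lies in $\partial X_0$. But by \eqref{face}, a point $(z',w')$ on the boundary of this ball lies in $X_0$ unless $w'=w$. This proves the claim.

By the claim and (c), when $\eps$ is small every sphere in $P$ is immersed at its marked point, and its tangent line there projects onto a line in $\CC^2$. Recording this line and the point of $W$ gives a continuous proper map $P\to\CC P^1\times W$. The map has degree one over $W$, so it represents the locally finite homology class $[\mathrm{pt}\times W]$. Its intersection number with $\Sigma$ is therefore $\pm2$.

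Thus for each small $\eps$ some sphere $C_\eps\in P$ maps to $\Sigma$. By the claim and (c), we may assume that the $C_\eps$ converge in $X_0$ to a disc with $(\ell,w)\in\Sigma$.

\medskip
{\bf Step 3.} We show that $C_\eps$ has too much area.

Let $\alpha$ be the pullback to $\{z'\ne0\}$ of the standard contact form on $\{S=1\}\subset\CC^2$, by radial projection. The symplectic form of $\CC^2$ is $dS\wedge\alpha+S\,d\alpha$, and both terms are nonnegative on complex lines.

Choose a function $0\le\eta\le1$ on $\CC P^1\times W$ that equals $1$ near $(\ell,w)$ and is compactly supported in $\{\chi=1\}$. Choose also a function $0\le u(S)\le1$, compactly supported in $(1/3,1+\eps)$, with the following properties. It is independent of $\eps$ on $[0,1]$, it equals $1$ on $[2/3,1]$, and $-4/(3\eps)\le u'\le0$ for $S\ge1$.

The form $u\eta\alpha$ has compact support in $X_\eps$. Stokes' theorem on $C_\eps$ gives
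$$-\int_{S>1}\eta u'\,dS\wedge\alpha=\int_{S<1}\eta u'\,dS\wedge\alpha+\int u\,d\eta\wedge\alpha+\int u\eta\,d\alpha.$$
The first integral on the right tends to its value on the limit disc, which is $1$. The third is nonnegative. The second tends to zero: its integrand is uniformly bounded and supported away from the limit disc, and that disc accounts for all but $o(1)$ of the area of $C_\eps$.

It follows that $C_\eps$ has area at least $(1-o(1))\,3\eps/4$ in $X_\eps\cap\{S>1\}$. By \eqref{face} and (b), it has area at least $1$ in $X_0$. For small $\eps$ the sum exceeds $1+\eps/2$, which is a contradiction.
\end{proof}

\end{document}
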